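\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ee}{\varepsilon}

\title{Randomized Voting with Distortion $2$:\\ Trees, Circles and No Other Geodesic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elections in which voters and candidates occupy unknown points of a metric space, and a randomized voting rule sees only the voters' rankings. Goel, Krishnaswamy and Munagala~\cite{GKM17} conjectured that some rule always has distortion $2$, that is, expected social cost at most twice the optimum. This is true on the line but false in general, where the optimal distortion lies between $2.1126$ and $2.1248$. We determine all the geodesic spaces in which the conjecture holds: they are exactly the \emph{trees} and the \emph{circles}. One simple rule, which knows nothing about the space, has distortion $2$ on all of them, and this is optimal. In every other geodesic space, three candidates suffice to force distortion strictly above $2$, even for a rule designed for that space.
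\end{abstract}

\section{Introduction}

The metric distortion literature measures how much is lost when a collective decision is based on rankings instead of costs. Voters and candidates are points of a metric space, and the cost of a candidate is its total distance from the voters. Each voter reports only the order of the candidates by distance from her. The \emph{distortion} of a voting rule is the worst-case ratio between the expected cost of its winner and the cost of the best candidate.

As an illustration, suppose that the residents of a region must choose one of several sites for a hospital. The organizer of the vote learns neither the addresses nor the travel times. She may still know something about the geometry. The roads may branch along river valleys and form a tree, they may form a ring around a lake, or they may form a grid. \emph{Does such knowledge lead to a better guarantee? Which geometries are as easy as a single straight road?}

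No randomized rule has distortion below $2$ even on a segment, and distortion $2$ is achievable on the line~\cite{AP17,FFG16}. Goel et al.~\cite{GKM17} conjectured that it is achievable in every metric space. Charikar and Ramakrishnan~\cite{CR22} and Pulyassary and Swamy~\cite{PS21} refuted the conjecture, which leaves the question of where it does hold. We answer this question for \emph{geodesic} spaces, those in which every two points are joined by a path whose length is their distance. This class includes networks, convex subsets of normed spaces and complete Riemannian manifolds.

\begin{theorem}\label{th:upper}
There is a polynomial-time randomized voting rule that has distortion at most $2$ on every tree and on every circle.
\end{theorem}

To our knowledge, the best previous guarantee for either class was the bound of $2.1248$ for arbitrary metrics, due to Cai et al.~\cite{Cai26}. Our rule is not told the tree, the circle, or any position, and voters may break ties arbitrarily. The second theorem shows that no further geodesic space can be added to the list.

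\begin{theorem}\label{th:lower}
Let $X$ be a geodesic space that is neither a tree nor a circle. Then there is $\ee>0$ such that every randomized voting rule has distortion at least $2+\ee$ in $X$, already with three candidates.
\end{theorem}

Theorem~\ref{th:lower} needs no compactness or completeness assumption. The boundary drawn by the two theorems is sharp in a concrete sense: a ring road admits distortion $2$, but a ring road with one side street, however short, does not.

The rule behind Theorem~\ref{th:upper} gives a random voter a random amount of extra power. On a tree, the resulting winner is a candidate nearest to a random central point. This point lies beyond an edge with probability at most $2x^2$, where $x$ is the fraction of the voters beyond the edge, and an edge-by-edge count finishes the proof. On a circle the majority relation can have cycles, and the central point need not exist. There we give every voter a budget proportional to her distance from the optimum, and show that it covers the outcomes for which she is responsible.

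For Theorem~\ref{th:lower}, we show that distortion $2$ forces an inequality on five points of the space. The inequality implies that the space branches like a tree near the interior of every geodesic. It also implies that no cycle passes through a branching point.

\subsection{Related Work}

Metric distortion was introduced by Anshelevich et al.~\cite{ABEPS18}, and Gkatzelis et al.~\cite{GHS20} proved that the optimal deterministic distortion is $3$. For randomized rules in arbitrary metrics, the best lower bound is $2.1126$~\cite{CR22}. The upper bound was reduced to $2.753$ by Charikar et al.~\cite{CRWW24}, to $2.5$ by Frank~\cite{Frank26} and independently by Ye (see~\cite{Shah26}), to $2.1441$ by Shah~\cite{Shah26}, and to $2.1248$ by Cai et al.~\cite{Cai26}.

The closest positive results concern the line. Anshelevich and Postl~\cite{AP17} obtain distortion $2$ there, as well as for two candidates and for candidates at the vertices of a simplex. Feldman et al.~\cite{FFG16} obtain ratio $2$ on the line with a truthful mechanism that knows the candidates' positions and selects a random percentile of the votes.

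We use several ideas from earlier work. Combining the ranking of a random voter with a threshold on pairwise comparisons is the idea of the Random Consensus Builder rule of~\cite{CRWW24}; our rule extracts a different winner from these ingredients. Our analysis on trees follows the method of Babaioff et al.~\cite{BFT15}, who obtain ratio $2$ for facility location with strategic mediators. They control the probability that a random central point falls in a subtree through the weight of that subtree, and compare with the optimum one edge at a time. The existence of a point that no winning coalition can improve upon in a tree is classical; see Demange~\cite{Demange82}. Finally, the three rankings in our lower bound are those of the three-candidate instance of~\cite{CR22}, and two of our three placements are their $(0,1,2,3)$-metrics. We change the proportions and fit the third placement to the given space.

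\section{Model and Definitions}\label{sec:model}

An \emph{election} in a metric space $(X,d)$ consists of $n$ voters and finitely many candidates. Each of them is located at a point of $X$, and locations may coincide. We use the same symbol for a voter or candidate and for its location. Every voter $u$ reports a strict ranking $\succ_u$ such that $a\succ_u b$ implies $d(u,a)\le d(u,b)$. If $a\succ_u b$, we say that $u$ \emph{prefers} $a$ to $b$. The \emph{social cost} of a point $x$ is $\SC(x)=\sum_u d(u,x)$.

A \emph{randomized rule} maps the rankings to a distribution over the candidates. It has \emph{distortion} at most $\lambda$ in $X$ if, in every election in $X$, the expected social cost of its winner is at most $\lambda$ times the social cost of every candidate. We write $\Delta(X)$ for the infimum of the distortion in $X$ over all randomized rules.

A \emph{geodesic} is an isometric image of a closed interval, and $X$ is \emph{geodesic} if every two of its points are joined by one. Let
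\[
I(a,b)=\{z \mid d(a,z)+d(z,b)=d(a,b)\}.
\]
A \emph{midpoint} of $a$ and $b$ is a point of $I(a,b)$ equidistant from them. A \emph{triangle} consists of three points and three geodesics joining them in pairs. A \emph{tree} (also called a real tree) is a geodesic space in which every triangle is a tripod, possibly degenerate. Finitely many points of a tree span an ordinary finite tree with edge lengths. A \emph{circle} is $\mathbb{R}/\ell\mathbb{Z}$, for some $\ell>0$, with the arc-length metric.

\begin{observation}[\cite{AP17,FFG16}]\label{ob:two}
If $X$ is geodesic and has at least two points, then $\Delta(X)\ge2$.
\end{observation}
\begin{proof}
Put two candidates at the ends of a geodesic, and take two voters with opposite rankings. Some candidate $a$ wins with probability at least $1/2$. Place the supporter of $a$ at the midpoint, and place the other voter at the other candidate. Then $a$ costs three times the optimum.
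\end{proof}

Our theorems therefore say that such a space has $\Delta(X)=2$ if and only if it is a tree or a circle. We also need the following standard fact, which is proved in Appendix~\ref{ap:missing}.

\begin{observation}\label{ob:triangle}
A geodesic space that is not a tree contains a triangle that is a simple closed curve.
\end{observation}

\section{A Randomized Rule with Distortion $2$}\label{sec:rule}

We assume that $n$ is even. Otherwise the rule first duplicates every ballot, which doubles all social costs. The \emph{Random Quota Rule (RQR)} is the following.
\begin{itemize}
\item Choose a voter $v$ and a \emph{quota} $k\in\{1,\dots,n/2\}$, uniformly and independently.
\item Call a candidate $c$ \emph{secure} if, for every $c'\succ_v c$, fewer than $k$ voters prefer $c'$ to $c$.
\item Elect the secure candidate that $v$ ranks \emph{lowest}. Denote it by $w(v,k)$.
\end{itemize}
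The favorite candidate of $v$ is secure, so the winner is well defined, and it can be computed in polynomial time. For $k=1$ the voter $v$ is a dictator. As $k$ grows, smaller majorities are able to overrule her. The analysis uses only two properties of the winner.

\begin{observation}\label{ob:winner}
Let $w=w(v,k)$, and let $o$ be another candidate.
\begin{enumerate}
\item[(a)] If $o\succ_v w$, then at least $n-k+1$ voters prefer $w$ to $o$.
\item[(b)] If $w\succ_v o$, then there are candidates $o=c_0,c_1,\dots,c_j$ such that each $c_{i+1}$ is preferred to $c_i$ by at least $k$ voters, including $v$, and either $c_j=w$ or at least $n-k+1$ voters prefer $w$ to $c_j$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) says that $w$ is secure. For (b), a candidate $c_i$ that $v$ ranks below $w$ is not secure, so some $c_{i+1}\succ_v c_i$ is preferred to it by at least $k$ voters. Climb the ranking of $v$ in this way until reaching $w$ or a candidate above $w$. In the latter case apply (a).
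\end{proof}

For the rest of this section, $o$ is an optimal candidate. We must show that $\mathbb{E}[\SC(w)-\SC(o)]\le\SC(o)$.

\subsection{Analysis of RQR on Trees}

Consider the finite tree spanned by the voters and candidates. Subdivide it so that all of them are at vertices, and root it at $o$. Given $v$ and $k$, call a set of voters \emph{winning} if it has at least $n-k+1$ members, or if it contains $v$ and has at least $k$ members.

\begin{lemma}\label{le:center}
There is a vertex $y=y(v,k)$ that lies in the subtree spanned by each winning set. It satisfies $d(y,w)\le d(y,o)$.
\end{lemma}
\begin{proof}
Any two winning sets intersect: either both contain $v$, or their sizes add up to more than $n$. Pairwise intersecting subtrees of a finite tree have a common vertex, and we let $y$ be one.

For any two points $a,b$ of a tree, the set $\{z\mid d(z,a)\le d(z,b)\}$ is connected. So if a winning set prefers $a$ to $b$, then $d(y,a)\le d(y,b)$. Every comparison in Observation~\ref{ob:winner} is supported by a winning set. Chaining these comparisons gives $d(y,w)\le d(y,o)$.
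\end{proof}

\begin{lemma}\label{le:trees}
RQR has distortion at most $2$ on every tree.
\end{lemma}
\begin{proof}
For an edge $e$, let $\ell_e$ be its length and let $n_e$ be the number of voters below it. Then $\SC(o)=\sum_e\ell_en_e$. By Lemma~\ref{le:center}, every voter $u$ satisfies
\[
d(u,w)-d(u,o)\le d(u,y)+d(y,o)-d(u,o).
\]
The right side is twice the total length of the edges that have $y$, but not $u$, below them. Hence
\begin{equation}\label{eq:edges}
\mathbb{E}[\SC(w)-\SC(o)]\le\sum_e 2\ell_e(n-n_e)\Pr[y\text{ is below }e].
\end{equation}

Fix $e$ and let $x=n_e/n$. If $y$ is below $e$, then the $n-n_e$ voters who are not below $e$ do not form a winning set. When $v$ is below $e$, this means that $k\le n_e$. Otherwise it means that $k>n-n_e$. Therefore
\[
\Pr[y\text{ is below }e]\le x\min\{1,2x\}+(1-x)\max\{0,2x-1\}.
\]
This bound equals $2x^2$ for $x\le1/2$, and $2x^2-(2x-1)^2$ for $x\ge1/2$. So the term of $e$ in~\eqref{eq:edges} is at most $4x(1-x)\ell_en_e\le\ell_en_e$.
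\end{proof}

\subsection{Analysis of RQR on Circles}

Scale the circle to $\mathbb{R}/2\pi\mathbb{Z}$, place $o$ at $0$, and represent the locations of voters and candidates by numbers in $[0,2\pi)$. Write
\[
|u|=d(u,0),\qquad \varphi(u,x)=d(u,x)-|u|,\qquad E(x)=\sum_u\varphi(u,x)=\SC(x)-\SC(o).
\]
Let $H_t$ be the closed half circle $[t,t+\pi]$, and let $h(t)$ be the number of voters in it. We use the following fact repeatedly.
\begin{quote}
$(\ast)$ If $x'<x<x'+2\pi$, then the points that are at least as close to $x$ as to $x'$ are exactly those of $H_{(x+x')/2}$.
\end{quote}
If $x=x'+2\pi$, then of course all points are equally close to both.

After reflecting the circle if necessary, the arc $(0,\pi)$ contains at most $n/2$ voters. Call a voter $v\in(0,\pi]$ \emph{exceptional} if the arc $(\pi,\pi+v]$ contains more than $n/2$ voters. All other voters are \emph{regular}. The next lemma, which is the main step, gives every regular voter a budget.

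\begin{lemma}\label{le:budget}
For every regular voter $v$ there are numbers $g(v,1),\dots,g(v,n)\ge0$ such that:
\begin{enumerate}
\item[(i)] $\sum_{k=1}^n g(v,k)\le n^2|v|/2$.
\item[(ii)] If $c\succ_v o$ and at least $k$ voters prefer $c$ to $o$, then $E(c)\le g(v,k)$.
\item[(iii)] If $k\le n/2$ and $w(v,k)\succ_v o$, then $E(w(v,k))\le g(v,k)$.
\end{enumerate}
\end{lemma}

\subsubsection{Proof: Regular Voters Have Budgets}

If $v=0$, then every candidate she prefers to $o$ is located at $0$, and we take $g(v,k)=0$. If $v\in(\pi,2\pi)$, we reflect the circle for the duration of this proof; the arc $(\pi,\pi+|v|]$ is then the image of a part of $(0,\pi)$. So we may assume that $0<v\le\pi$ and that $(\pi,\pi+v]$ contains at most $n/2$ voters.

Every candidate that $v$ prefers to $o$ is located at some $x\in[0,2v]$, and its distance from $v$ is the ordinary distance between the real numbers $x$ and $v$.

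For $1\le k\le n$, let $T_k$ be the largest $t\in[0,v]$ with $h(t)\ge k$, or $0$ if there is no such $t$. The maximum exists because the half circles are closed. Note that $T_1\ge\dots\ge T_n$. For $0<r\le v$ and $0\le\theta\le v$ define
\[
M(r)=\max_{t\in[r,v]}h(t)=\#\{k\mid T_k\ge r\},\qquad R(\theta)=2\int_0^\theta(n-M(r))\,dr.
\]

\begin{lemma}\label{le:arc}
Let $0<\theta\le\omega\le v$, and suppose that the maximum of $h$ on $[\theta,v]$ is attained at a point $T\le\omega$. Suppose also that either $\theta=\omega$, or $h(t)\ge n/2$ for some $t\in[\omega,\omega+\theta]$. Then
\[
E(2s)\le R(\theta)+n(\omega-\theta)\qquad\text{for all }s\in[0,\omega].
\]
\end{lemma}
\begin{proof}
Let $K$ be the set of voters in $(\pi,\pi+T]$. It has at most $n/2$ members. For $u\notin K$, let $p_u=u$ if $u\in[0,\pi]$ and $p_u=0$ otherwise, and put $b_u=2\max\{\theta-p_u,0\}$. For $u\in K$ put $b_u=0$.

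For $0<r\le\theta$, the maximum defining $M(r)$ is attained in $[r,T]$. So the arc $[r,\pi+T]$ contains at least $M(r)$ voters, each of whom is in $K$ or has $p_u\ge r$. Thus
\begin{equation}\label{eq:base}
\sum_u b_u=2\int_0^\theta\#\{u\notin K\mid p_u<r\}\,dr\le R(\theta).
\end{equation}

Define $A(s)=\max\{2(s-\theta),-2s\}$ and $B(s)=\min\{2s,2(\omega-s)\}$. Whichever term attains the maximum in $A(s)$, we have $A(s)+B(s)\le2(\omega-\theta)$. Distances on the circle are at most distances on the real line, and always $\varphi(u,2s)\le2s$. So
\begin{equation}\label{eq:A}
\varphi(u,2s)\le\max\{2(s-p_u),-2s\}\le b_u+A(s)\qquad\text{for }u\notin K.
\end{equation}
A voter $u\in K$ lies in $H_\omega$, so $\varphi(u,2\omega)\le0$ by $(\ast)$. Also $\varphi(u,0)=0$. The triangle inequality now gives
\begin{equation}\label{eq:B}
\varphi(u,2s)\le b_u+B(s)\qquad\text{for }u\in K.
\end{equation}

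Every voter therefore satisfies $\varphi(u,2s)\le b_u+\max\{A(s),B(s)\}$. We claim that at least $n/2$ voters satisfy the same bound with the minimum in place of the maximum. Together with~\eqref{eq:base}, the claim gives
\[
E(2s)\le R(\theta)+\tfrac n2\bigl(A(s)+B(s)\bigr)\le R(\theta)+n(\omega-\theta).
\]

If $A(s)\le B(s)$, the voters outside $K$ prove the claim. Suppose that $A(s)>B(s)$. Since $B(s)\ge0$, we get $A(s)=2(s-\theta)>0$. In particular $\theta<\omega$, so the number $t$ in the hypothesis exists. Since $B(s)<A(s)<2s$, we also get $B(s)=2(\omega-s)$, and hence $s>(\omega+\theta)/2\ge t/2$.

Let $s'=t-s$, so that $0\le s'<s$ and $s'-\theta\le\omega-s$. By $(\ast)$ and~\eqref{eq:A}, every voter $u\in H_t\setminus K$ satisfies
\[
\varphi(u,2s)\le\varphi(u,2s')\le b_u+A(s')\le b_u+B(s).
\]
By~\eqref{eq:B}, the bound $b_u+B(s)$ then holds for all voters in $H_t$. There are at least $n/2$ of them.
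\end{proof}

Call a quota $k\le n/2$ \emph{critical} if $T_k>0$ and $h(t)>n/2$ for some $t\in[v,v+T_k]$. The next lemma shows that only a critical quota can carry the winner beyond $2T_k$.

\begin{lemma}\label{le:critical}
Let $k\le n/2$, and suppose that $w=w(v,k)\succ_v o$ is located at $x>2T_k$. Then $k$ is critical.
\end{lemma}
\begin{proof}
Take the sequence of Observation~\ref{ob:winner}(b), with locations $0=x_0,x_1,\dots,x_j\in[0,2v]$. Suppose that $x_{i+1}>x_i$, and let $t_i=(x_i+x_{i+1})/2$. Then $t_i\le v$ because $v$ prefers $c_{i+1}$, and $h(t_i)\ge k$ by $(\ast)$. So $x_{i+1}\le2t_i\le2T_k$. By induction, $x_j\le2T_k<x$.

In particular $c_j\ne w$, so at least $n-k+1$ voters prefer $w$ to $c_j$. Let $t=(x_j+x)/2$. By $(\ast)$, $h(t)\ge n-k+1>n/2\ge k$. Since $t\ge x/2>T_k$, the definition of $T_k$ forces $t>v$. On the other hand $t\le T_k+v$. Hence $T_k>0$ and $k$ is critical.
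\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:budget}]
Let $k^*$ be the largest critical quota and let $\theta^*=T_{k^*}$. If no quota is critical, let $k^*=0$ and $\theta^*=v$. Define
\[
g(v,k)=\begin{cases}R(\theta^*)+n(v-\theta^*)&\text{if }k\le k^*,\\ R(T_k)&\text{if }k>k^*.\end{cases}
\]
In both cases the argument of $R$ is $\min\{T_k,\theta^*\}$. Since $k^*\le n/2$,
\[
\sum_{k=1}^n g(v,k)=2\int_0^{\theta^*}M(r)(n-M(r))\,dr+k^*n(v-\theta^*)\le\frac{n^2\theta^*}{2}+\frac{n^2(v-\theta^*)}{2},
\]
which is (i).

If $k\le k^*$, apply Lemma~\ref{le:arc} with $\theta=\theta^*$ and $\omega=v$. It shows that $E\le g(v,k)$ on all of $[0,2v]$, which gives (ii) and (iii).

If $k>k^*$, then $E\le g(v,k)$ on $[0,2T_k]$. This is trivial when $T_k=0$. Otherwise it is Lemma~\ref{le:arc} with $\theta=\omega=T_k$, which applies because $h(T_k)\ge k$ while $h<k$ on $(T_k,v]$. A candidate as in (ii) that is located at $2s>0$ has $s\le v$ and $h(s)\ge k$ by $(\ast)$, so it lies in $[0,2T_k]$. The winner in (iii) lies there by Lemma~\ref{le:critical}.
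\end{proof}

\subsubsection{Proof: RQR Has Distortion $2$}

We first deal with the exceptional voters. Let $q$ be their number. If $q>0$, let $z$ be the smallest location of an exceptional voter. The arc $(\pi,\pi+z]$ then contains more than $n/2$ voters, none of them exceptional, so $q<n/2$.

\begin{lemma}\label{le:exceptional}
If $q>0$, then $E(x)\le(n-2q)z$ for every point $x$.
\end{lemma}
\begin{proof}
By the triangle inequality, $\varphi(u,x)\le\varphi(u',x)$ whenever $u'\in I(0,u)$. Let $f=\varphi(z,x)$. The $q$ exceptional voters lie in $[z,\pi]$, so they have $\varphi(u,x)\le f$. The voters in $(\pi,\pi+z]$ have $\varphi(u,x)\le\varphi(\pi+z,x)=-f$, where the equality holds because $z$ and $\pi+z$ are antipodal. Finally, every voter has $\varphi(u,x)\le|x|\le z+d(z,x)=2z+f$.

Use the first bound for $q$ voters, the second for exactly $n/2$ voters, and the third for the remaining $n/2-q$ voters. The multiples of $f$ cancel.
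\end{proof}

For an exceptional voter $v$, set $g(v,k)=(n-2q)z$ if $k\le n/2+q$, and $g(v,k)=0$ otherwise. Property (i) of Lemma~\ref{le:budget} holds for her because
\[
(n/2+q)(n-2q)z\le n^2z/2\le n^2|v|/2.
\]
By Lemma~\ref{le:exceptional}, property (iii) holds as well, and property (ii) holds for $k\le n/2+q$.

\begin{lemma}\label{le:circles}
RQR has distortion at most $2$ on every circle.
\end{lemma}
\begin{proof}
Fix a quota $k\le n/2$ and let $k'=n-k+1$. We show that
\begin{equation}\label{eq:quota}
\sum_v E(w(v,k))\le\sum_v g(v,k)+\sum_v g(v,k').
\end{equation}
Let $D$ be the maximum of $0$ and of the values $E(c)$ over all candidates $c$ that at least $k'$ voters prefer to $o$. By (iii) and Observation~\ref{ob:winner}(a), every voter $v$ satisfies
\[
E(w(v,k))\le\max\{g(v,k),D\}.
\]
This proves~\eqref{eq:quota} when $D=0$.

Otherwise let $c$ attain $D$, and let $S$ be the set of voters who prefer $c$ to $o$. By (ii), $D\le g(v,k)$ for every $v\in S$. Fewer than $n/2$ voters are outside $S$, so
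\[
\sum_v E(w(v,k))\le\sum_v g(v,k)+nD/2.
\]
It remains to find $n/2$ voters with $g(v,k')\ge D$. If $k'\le n/2+q$, then all members of $S$ qualify by (ii). If $k'>n/2+q$, then the regular members of $S$ qualify, and there are at least $k'-q>n/2$ of them. This proves~\eqref{eq:quota}.

Sum~\eqref{eq:quota} over $k=1,\dots,n/2$. By (i), the right sides add up to at most $(n^2/2)\SC(o)$. There are $n^2/2$ equally likely pairs $(v,k)$, so $\mathbb{E}[E(w)]\le\SC(o)$.
\end{proof}

Lemmata~\ref{le:trees} and~\ref{le:circles} prove Theorem~\ref{th:upper}.

\section{Lower Bounds on Randomized Rules}\label{sec:lower}

We prove Theorem~\ref{th:lower} in contrapositive form. Throughout this section, $X$ is a geodesic space such that, for every $\ee>0$, some rule has distortion at most $2+\ee$ on the three-candidate elections in $X$. Our goal is to show that $X$ is a tree or a circle. Only one family of profiles is needed.

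\begin{example}\label{ex:profile}
There are three candidates $a,b,c$ and three groups of voters. The first group has $N$ voters with ranking $a\succ c\succ b$. The second has $N$ voters with ranking $b\succ c\succ a$. The third is a single voter with ranking $c\succ a\succ b$.
\end{example}

\begin{lemma}\label{le:five}
Let $m$ be a midpoint of $a,b\in X$, and let $c,z\in X$ satisfy $d(m,c)\le d(m,a)$ and $d(z,c)\le d(z,a)$. Then
\begin{equation}\label{eq:five}
2d(a,c)+d(z,b)\le3d(z,a)+d(a,b).
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma$ be a geodesic from $a$ through $m$ to $b$, parametrized by distance from $a$. The function $d(\sigma(t),c)-t$ is nonnegative at $t=0$ and nonpositive at $t=d(m,a)$, so it vanishes at some $t$ in between. It suffices to prove~\eqref{eq:five} with $\sigma(2t)$ in place of $b$, since we can then add $d(\sigma(2t),b)$ to both sides. If $t=0$, that inequality is trivial. So, after rescaling, we may assume that $a,b,c$ are all at distance $1$ from $m$ and that $d(a,b)=2$.

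Write $r=d(a,c)$, $\rho=d(z,a)$ and $\delta=d(z,b)$, and suppose that $2r+\delta>3\rho+2$. Since $r\le2$ and $r\le2\rho$, this implies $\delta>\rho$. Each of the following placements is therefore consistent with Example~\ref{ex:profile}. The first two are on a line, and can be scaled to fit in a geodesic of $X$.
\begin{enumerate}
\item Put $a,c$ at $0$ and $b$ at $2$, and put the groups at $1,2,1$. Then $\SC(b)=N+1$, and each other candidate costs $2N$ more.
\item Put $a,c,b$ at $-2,0,2$, and put the groups at $-1,1,0$. Then $\SC(c)=2N$, and each other candidate costs $2N+2$ more.
\item Put the candidates at the given points $a,b,c$, and put the groups at $a,m,z$. Then $\SC(a)=N+\rho$. Candidate $b$ costs $2N+\delta-\rho$ more, and candidate $c$ costs at least $(N-1)r$ more.
\end{enumerate}
By the assumption on $X$ and the compactness of the simplex, some distribution $(p_a,p_b,p_c)$ has ratio at most $2$ in all three placements. The first gives $p_b\ge(N-1)/(2N)$, and the second gives $p_c\ge1/(N+1)$. The third then gives
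\[
\frac{N-1}{2N}(2N+\delta-\rho)+\frac{N-1}{N+1}\,r\le N+\rho.
\]
Subtract $N-1$ and let $N\to\infty$. We get $(\delta-\rho)/2+r\le1+\rho$, contradicting $2r+\delta>3\rho+2$.
\end{proof}

\begin{corollary}\label{co:mid}
Let $m$ be a midpoint of $a$ and $b$, and let $d(m,c)\le d(m,a)$. Then every midpoint of $a$ and $c$ lies in $I(a,b)$.
\end{corollary}
\begin{proof}
Take $z$ to be the midpoint, and substitute $d(a,c)=2d(z,a)$ in~\eqref{eq:five}.
\end{proof}

The rest of the argument is geometric. It rests on the following notion of a branching point.

\begin{definition}
A \emph{fork} is a point $p$, together with a radius $r>0$ and a partition of the punctured ball $\{x\mid0<d(p,x)<r\}$ into three nonempty open sets, called \emph{branches}. A \emph{loop} at the fork is a path of finite length from $p$ to $p$ that does not visit $p$ in between, and that leaves and returns through different branches.
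\end{definition}

A connected subset of the punctured ball lies in a single branch. So the branch through which a path leaves or enters $p$ is well defined.

\begin{lemma}\label{le:local}
Let $m$ be an interior point of a geodesic $\gamma$. Then either $\gamma$ contains a neighborhood of $m$ in $X$, or there is a fork at an interior point of $\gamma$ that $\gamma$ enters and leaves through different branches.
\end{lemma}

\begin{lemma}\label{le:noloop}
No fork has a loop.
\end{lemma}

These lemmata are proved in the next two subsections. We first derive the theorem from them.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Suppose that $X$ is not a tree. By Observation~\ref{ob:triangle}, it contains a triangle $C$ that is a simple closed curve. If the second alternative of Lemma~\ref{le:local} held for a geodesic contained in $C$, then $C$ would be a loop at that fork, contradicting Lemma~\ref{le:noloop}. Hence $C$ contains a neighborhood of every point that is interior to a geodesic contained in $C$. This covers all points of $C$, except possibly the three corners.

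It follows that a geodesic between two points of $C$ can leave and rejoin $C$ only at corners. Each excursion joins two distinct corners, and can be replaced by the side of $C$ between them, which has the same length. So the distance between two points of $C$ is the length of the shorter arc of $C$ joining them. In other words, $C$ is isometric to a circle.

Now the corners are also interior to geodesics contained in $C$, so $C$ is open in $X$. Since $C$ is compact and $X$ is connected, $X=C$.
\end{proof}

\subsection{Proof: Branching Near a Geodesic Creates a Fork}

In this subsection we prove Lemma~\ref{le:local}. Parametrize $\gamma$ by length with $\gamma(0)=m$, and choose $L>0$ such that $\gamma$ is defined on $[-3L,3L]$. Let $a=\gamma(-L)$ and $b=\gamma(L)$, and let $U$ be the open ball of radius $L$ around $m$.

\begin{observation}\label{ob:unique}
$I(a,b)=\gamma([-L,L])$.
\end{observation}
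\begin{proof}
Let $c\in I(a,b)$, and define $s$ by $d(a,c)=L+s$. Let $z$ be a midpoint of $\gamma(s)$ and $c$, and let $\delta=d(z,c)$. The point $b$ is a midpoint of $\gamma(s)$ and $\gamma(2L-s)$, and it is equidistant from $\gamma(s)$ and $c$. By Corollary~\ref{co:mid}, $z\in I(\gamma(s),\gamma(2L-s))$, and so $d(z,\gamma(3L))\le3L-s-\delta$. Symmetrically, $d(z,\gamma(-3L))\le3L+s-\delta$. These two distances add up to at least $6L$. Hence $\delta=0$ and $c=\gamma(s)$.
\end{proof}

Write $\alpha(c)=d(c,a)$ and $\beta(c)=d(c,b)$. Inside $U$, these functions behave as they would in a tree.

\begin{observation}\label{ob:V}
If $c,c'\in U$ and $z$ is a midpoint of $c$ and $c'$, then
\[
\beta(z)=\max\{\beta(c),\beta(c')\}-d(c,c')/2.
\]
The same identity holds for $\alpha$.
\end{observation}
\begin{proof}
Assume that $\beta(c')\le\beta(c)$. By Corollary~\ref{co:mid}, a midpoint of $b$ and $c$ lies in $I(a,b)$. By Observation~\ref{ob:unique}, it is $m_c=\gamma(L-\beta(c)/2)$. Likewise, $m_{c'}=\gamma(L-\beta(c')/2)$ is a midpoint of $b$ and $c'$. So
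\[
d(m_c,c')\le d(m_c,m_{c'})+\beta(c')/2=\beta(c)/2=d(m_c,c).
\]
Apply Corollary~\ref{co:mid} to the pair $c,b$, their midpoint $m_c$, and the point $c'$. It gives $z\in I(c,b)$, which is the identity. The proof for $\alpha$ is symmetric.
\end{proof}

Define the \emph{position} and \emph{height} of a point by
\[
\pos=(\alpha-\beta)/2,\qquad \hgt=(\alpha+\beta)/2-L\ge0.
\]
For $-L\le s\le L$ we have $\pos(\gamma(s))=s$. By Observation~\ref{ob:unique}, a point $c$ of height $0$ equals $\gamma(\pos(c))$.

\begin{observation}\label{ob:foot}
Every $c\in U$ is at distance $\hgt(c)$ from its \emph{foot} $\gamma(\pos(c))$. A geodesic from $c$ to its foot stays in $U$, and both $\alpha$ and $\beta$ decrease along it at unit rate.
\end{observation}
\begin{proof}
Let $c'=\gamma(L-\beta(c))\in U$. Then $\beta(c')=\beta(c)$ and $\alpha(c')=2L-\beta(c)\le\alpha(c)$. Let $z$ be a midpoint of $c$ and $c'$, and let $\delta=d(z,c)$. By Observation~\ref{ob:V}, $\alpha(z)=\alpha(c)-\delta$ and $\beta(z)=\beta(c)-\delta$.

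Also $\alpha(z)\le\alpha(c')+\delta$, so $\alpha(z)+\beta(z)\le2L$. Thus $z$ has height $0$ and position $\pos(c)$. So it is the foot of $c$, and $\delta=\hgt(c)$. The functions $\alpha$ and $\beta$ are $1$-Lipschitz and drop by $\delta$ over a distance of $\delta$, so they decrease at unit rate. Finally, every point of the geodesic has distance from $m$ at most
\[
\hgt(c)+|\pos(c)|=\max\{\alpha(c),\beta(c)\}-L\le d(c,m)<L.\qedhere
\]
\end{proof}

\begin{observation}\label{ob:constant}
The function $\pos$ is locally constant on the open set $U^+=\{c\in U\mid\hgt(c)>0\}$.
\end{observation}
\begin{proof}
It suffices to show that $\pos$ is constant along every geodesic $\sigma$ contained in $U^+$. Let $s_0$ minimize $\beta(\sigma(s))$. By Observation~\ref{ob:V}, moving from any $s$ halfway to $s_0$ decreases $\beta$ by the distance moved. Iterating and using continuity, we get $\beta(\sigma(s))=\beta(\sigma(s_0))+|s-s_0|$. The same argument applies to $\alpha$. So both functions are piecewise linear along $\sigma$, with slopes $\pm1$.

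If $\pos$ is not constant along $\sigma$, then the two slopes are opposite on some piece. So there are points $c,c'$ of $\sigma$ at distance $\tau$, where $0<\tau\le\hgt(c)$, such that
\[
\beta(c')=\beta(c)-\tau,\qquad\alpha(c')=\alpha(c)+\tau.
\]
Let $c''$ be the point reached by moving a distance $\tau$ from $c$ toward its foot. By Observation~\ref{ob:foot}, $c''\in U$ and
\[
\beta(c'')=\beta(c)-\tau,\qquad\alpha(c'')=\alpha(c)-\tau.
\]
The values of $\alpha$ show that $d(c',c'')\ge2\tau$, so $c$ is a midpoint of $c'$ and $c''$. Observation~\ref{ob:V} now gives $\beta(c)=\beta(c)-2\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:local}]
If $U^+$ is empty, then $U\subseteq\gamma$. Otherwise take $c\in U^+$, and let $s=\pos(c)$, $p=\gamma(s)$ and $r=L-|s|>0$. The open ball of radius $r$ around $p$ lies in $U$. Partition its points other than $p$ according to whether $\pos<s$, $\pos>s$ or $\pos=s$.

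The first two parts are open, and they contain the two directions of $\gamma$ at $p$. The third part lies in $U^+$, because $p$ is the only point of height $0$ and position $s$. So it is open by Observation~\ref{ob:constant}. It is nonempty because, by Observation~\ref{ob:foot}, $\pos=s$ along a geodesic from $c$ to $p$.
\end{proof}

\subsection{Proof: No Fork Has a Loop}

In this subsection we prove Lemma~\ref{le:noloop}. The idea is that an almost shortest loop, together with the third branch, looks like a circle with a short segment attached. Such a space violates Lemma~\ref{le:five}.

Suppose that a fork at $p$ with radius $r$ has a loop, and let $\ell$ be the infimum of the lengths of its loops. A loop must leave the ball in order to change branches, so $\ell\ge2r>0$. A geodesic from a point of a branch to $p$ stays in that branch until it reaches $p$. We can therefore fix $0<\ee<\ell/40$ such that each branch contains a point at distance exactly $3\ee$ from $p$.

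Let $\Gamma\colon[0,\ell']\to X$ be a loop, parametrized by length, with $\ell'=\ell+\eta$ and $0\le\eta<\ee$. We may take $\eta$ as small as we wish.

\begin{observation}\label{ob:near}
For all $s,s'$, the distance $d(\Gamma(s),\Gamma(s'))$ is within $2\eta$ of the distance between $s$ and $s'$ in the circle $\mathbb{R}/\ell'\mathbb{Z}$.
\end{observation}
\begin{proof}
The distance in the circle is clearly an upper bound. For the lower bound, first let $0<s<\ell'$ and take a geodesic from $p$ to $\Gamma(s)$. Its initial branch differs from at least one of the two branches through which $\Gamma$ leaves and returns. So it forms a loop with one of the two parts of $\Gamma$ between $\Gamma(s)$ and $p$. That loop has length at least $\ell$, which gives
\[
d(p,\Gamma(s))\ge\min\{s,\ell'-s\}-\eta.
\]

Now let $0<s<s'<\ell'$, and take a geodesic from $\Gamma(s)$ to $\Gamma(s')$. If it passes through $p$, apply the last inequality twice. Otherwise, substituting it for $\Gamma([s,s'])$ produces a loop, so its length is at least $s'-s-\eta$.
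\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:noloop}]
Choose $b$ with $d(p,b)=3\ee$ in the branch through which $\Gamma$ neither leaves nor returns. Let
\[
a=\Gamma(\ell/2-4\ee),\qquad z=\Gamma(3\ell/4-3\ee),\qquad c=\Gamma(\ell'-3\ee).
\]
Each of $a$ and $z$ is joined to $p$ by a part of $\Gamma$ of some length $\lambda\le\ell/2-4\ee$. Every geodesic from $b$ to such a point passes through $p$. Otherwise it would form a loop together with that part of $\Gamma$ and a geodesic from $p$ to $b$, and this loop would have length at most $2(\lambda+3\ee)<\ell$.

Combining this with Observation~\ref{ob:near}, we obtain the following distances, each up to an additive error of $O(\eta)$:
\begin{align*}
d(a,p)&=\ell/2-4\ee,& d(a,b)&=\ell/2-\ee,& d(a,c)&=\ell/2-\ee,\\
d(z,c)&=\ell/4,& d(z,a)&=\ell/4+\ee,& d(z,b)&=\ell/4+6\ee.
\end{align*}
For small $\eta$ we have $d(z,c)\le d(z,a)$ and $d(a,p)>d(p,b)$. So the midpoint $m$ of a geodesic from $a$ to $b$ lies between $a$ and $p$, and
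\[
d(m,c)\le d(m,p)+3\ee=d(m,b)=d(m,a).
\]
Thus Lemma~\ref{le:five} applies. However,
\[
2d(a,c)+d(z,b)-3d(z,a)-d(a,b)=2\ee+O(\eta),
\]
which is positive for small $\eta$. This contradicts~\eqref{eq:five}.
\end{proof}

\section{Conclusion}

Among geodesic spaces, rankings suffice for distortion $2$ exactly on trees and circles, and a single rule works on all of them. Our lower bound is qualitative: it does not give the value of $\Delta(X)$ for the remaining spaces, and the optimal distortion over all metrics is still open.

The classification also uses the geodesic assumption. Theorem~\ref{th:upper} applies to every subset of a tree or a circle, but there may be many other finite metrics with distortion $2$. Describing them is a natural next question.

\begin{thebibliography}{99}
\bibitem{ABEPS18} E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl and P.~Skowron. Approximating optimal social choice under metric preferences. \emph{Artificial Intelligence} 264, 2018.
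\bibitem{AP17} E.~Anshelevich and J.~Postl. Randomized social choice functions under metric preferences. \emph{Journal of Artificial Intelligence Research} 58:797--827, 2017.
\bibitem{BFT15} M.~Babaioff, M.~Feldman and M.~Tennenholtz. Mechanism design with strategic mediators. arXiv:1501.04457, 2015.
\bibitem{Cai26} Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang and Q.~Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.
\bibitem{CR22} M.~Charikar and P.~Ramakrishnan. Metric distortion bounds for randomized social choice. In \emph{SODA}, 2022. arXiv:2111.03694.
\bibitem{CRWW24} M.~Charikar, P.~Ramakrishnan, K.~Wang and H.~Wu. Breaking the metric voting distortion barrier. In \emph{SODA}, 2024. arXiv:2306.17838.
\bibitem{Demange82} G.~Demange. Single-peaked orders on a tree. \emph{Mathematical Social Sciences} 3, 1982.
\bibitem{FFG16} M.~Feldman, A.~Fiat and I.~Golomb. On voting and facility location. In \emph{EC}, 2016. arXiv:1512.05868.
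\bibitem{Frank26} F.~Frank. An improved bound for the randomized metric distortion problem. arXiv:2608.17863, 2026.
\bibitem{GHS20} V.~Gkatzelis, D.~Halpern and N.~Shah. Resolving the optimal metric distortion conjecture. In \emph{FOCS}, 2020.
\bibitem{GKM17} A.~Goel, A.~K.~Krishnaswamy and K.~Munagala. Metric distortion of social choice rules: Lower bounds and fairness properties. In \emph{EC}, 2017.
\bibitem{PS21} H.~Pulyassary and C.~Swamy. On the randomized metric distortion conjecture. arXiv:2111.08698, 2021.
\bibitem{Shah26} N.~Shah. Improving randomized metric distortion to 2.1441. arXiv:2608.29308, 2026.
\end{thebibliography}

\appendix
\section{Missing Proof of Section~\ref{sec:model}}\label{ap:missing}

\begin{proof}[Proof of Observation~\ref{ob:triangle}]
Suppose first that two distinct geodesics have the same endpoints. Parametrize both by distance from the first endpoint, so that they can meet only at equal parameters. On a maximal open interval on which they differ, they give two geodesics that meet only at their ends. Subdividing one of these gives the required triangle.

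Now suppose that geodesics are unique, and take a triangle that is not a tripod. By uniqueness, the two sides at each corner intersect in a common initial segment. If two of these three segments met, then some point would lie on all three sides, and the triangle would be a tripod. So the segments are disjoint. Moving each corner to the far end of its segment leaves three nondegenerate geodesics that meet only at their ends.
\end{proof}

\end{document}
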